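\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\PW}{\mathsf{PW}\langle 1\rangle}
\newcommand{\score}{\mathrm{sc}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Possible Winners in One-Dimensional Spatial Voting\\ under General Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the possible-winner problem when candidates have known positions on a line and each voter is only known to lie in an interval. Polynomial-time algorithms were known for four families of positional scoring rules. We introduce the \emph{width} $\omega$ of a score vector, which measures how far from its ends the scores drop, and give an algorithm for every scoring rule whose running time has exponent $O(\omega^2+1)$. All four families have bounded width. Conversely, the problem is NP-complete whenever the width exceeds the number of top-scoring positions by a polynomial factor and the drops have polynomially bounded ratios. For rules with such ratios and $m^{o(1)}$ top-scoring positions, where $m$ is the number of candidates, this locates the boundary of NP-hardness: polynomial width is NP-complete and, under the Exponential Time Hypothesis, subpolynomial width is not. We show that neither restriction can be removed, and that under the same hypothesis pure scoring rules admit no P versus NP-complete dichotomy.
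\end{abstract}

\section{Introduction}

In spatial voting~\cite{EH}, candidates and voters are points of a Euclidean space, and voters prefer near candidates to distant ones. Candidates announce their positions, but those of the voters are rarely known exactly. Imber, Israel, Brill, Shachnai and Kimelfeld~\cite{IIBSK} model this by giving each voter an interval in every dimension. A candidate is a \emph{possible winner} if it wins for some placement of the voters. We denote the problem of recognizing possible winners in one dimension by $\PW$.

Imber et al.\ solve $\PW$ in polynomial time for three families of positional scoring rules. These are the two-valued rules, the weighted veto rules, and the rules $F(k,t)=(2,\dots,2,1,\dots,1,0,\dots,0)$ with $k$ twos and $t<k$ zeros. Shachnai, Shavitt and Wiese~\cite{SSW} add the $k$-truncated rules for fixed $k$. Neither paper gives a hard scoring rule for unweighted voters on the line, and Imber et al.\ pose the classification of the remaining rules as an open problem.

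We address three questions. (1)~Do the four tractable families have a common explanation? (2)~Is the problem hard when that explanation does not apply? (3)~Is every pure rule either tractable or NP-complete, as it is for partial orders?

The answers are given in terms of three parameters of a score vector, defined in Section~\ref{sec:width}: its \emph{width} $\omega$, its \emph{plateau} $\tau$, and its \emph{spread} $\Delta$. The first answer is yes, since bounded width implies tractability. The second is yes in a wide range: if the spread is polynomial, then polynomial $\omega/\tau$ implies NP-completeness. This covers every strictly decreasing rule of polynomial spread, and also rules with just three values, such as $F(1,\floor{m/3})$. The third answer is no, assuming the Exponential Time Hypothesis (ETH)~\cite{IP}. Table~\ref{tab} summarizes the results, and Section~\ref{sec:conc} lists the cases that they leave open.

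\begin{table}[t]
\centering
\begin{tabular}{ll}
\toprule
Rules & Complexity of $\PW$\\
\midrule
$\omega=O(1)$ & P [Thm.~\ref{thm:alg}]\\
$\omega=m^{o(1)}$ & not NP-hard under ETH [Cor.~\ref{cor:class}]\\
$\omega\ge\tau m^{\varepsilon}$ and $\Delta=m^{O(1)}$ & NP-complete [Thm.~\ref{thm:hard}]\\
Borda truncated at $2^{\sqrt{\log m}}$ & NP-intermediate under ETH [Cor.~\ref{cor:inter}]\\
$F(k,t)$ with $k>m/3$; a lexicographic rule & P, even for linear width [Thms.~\ref{thm:third} and~\ref{thm:lex}]\\
\bottomrule
\end{tabular}
\caption{\label{tab}Our results for elections with $m$ candidates.}
\end{table}

\paragraph{Related work.}
Konczak and Lang~\cite{KL} introduced possible winners for votes given as partial orders. In that model, plurality and veto are tractable and all other pure scoring rules are NP-complete~\cite{BD,XC,BR}. Like the reductions there, ours use completely specified votes to set the scores. On a line few such votes are available, and setting the scores is the main difficulty.

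The closest works are~\cite{IIBSK} and~\cite{SSW}. From Imber et al.\ we take the view of voters as jobs, and the observation that candidates near the ends of the line are dominated. They also prove hardness for $k$-approval with $k\ge3$ in two dimensions. Shachnai et al.\ treat truncated rules with a scheduling technique of Baptiste~\cite{Bap}, and our Lemma~\ref{lem:dp} uses the same decomposition. They further show that the problem is fixed-parameter tractable in $m$, and that it is hard for \emph{weighted} voters. All our voters are unweighted.

\section{Preliminaries}

\subsection{Voting Profiles}
There are $m$ candidates, identified with rational points $c_1<\dots<c_m$, and $n$ voters, each with a closed rational interval. A voter is \emph{fixed} if its interval is a point. A \emph{completion} places each voter in its interval, and the voter then ranks the candidates by distance.

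As in~\cite{SSW}, ties in distance are broken by one order shared by all voters. Imber et al.\ allow a separate order for each voter. Our reductions work under either convention, but our algorithms use the shared order.

The first $k$ candidates of any ranking are consecutive on the line. It follows that
\begin{equation}\label{eq:top}
c_i\text{ is among the first }k\iff c_i\text{ is ranked above those of }c_{i-k},c_{i+k}\text{ that exist.}
\end{equation}
It also follows that, when a voter crosses the midpoint of $c_i$ and $c_{i+k}$, these two candidates exchange positions $k$ and $k+1$.

\subsection{Voting Rules}
A \emph{positional scoring rule} gives, for every $m\ge2$, a nonconstant integer vector $s(1)\ge\dots\ge s(m)$, computable in time polynomial in $m$. A candidate receives $s(j)$ from each voter who ranks it in position $j$, and $\score(c)$ denotes the total of $c$. The rule is \emph{pure} if each vector arises from the previous one by inserting an entry. A \emph{$k$-truncated} vector has exactly $k$ nonzero entries. A \emph{weighted veto} vector gives $s(1)$ to more than half of the positions.

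In $\PW$ we are given the candidates, the intervals and a candidate $p$. We ask whether some completion has $\score(p)\ge\score(c)$ for all $c$. The problem is in NP, because the line has only $O(m^2)$ different rankings.

\section{The Width of a Scoring Rule}\label{sec:width}

\begin{definition}
A position $k<m$ is a \emph{breakpoint} if its \emph{weight} $w_k=s(k)-s(k+1)$ is positive. The \emph{plateau} $\tau$ is the smallest breakpoint. The \emph{spread} $\Delta$ is $s(1)-s(m)$ divided by the smallest weight of a breakpoint. The \emph{width} is
\[
\omega=\max\bigl(\{0\}\cup\{\min(h,\;m+1-\tau-h): h>\tau\text{ is a breakpoint}\}\bigr).
\]
\end{definition}

For example, if $s(1)>s(2)$, then $\omega$ is the largest distance of a later breakpoint from the nearer end of the vector. Our two main theorems follow.

\begin{theorem}\label{thm:alg}
For every positional scoring rule, $\PW$ is solvable in time $(n+1)^{O(\omega^2+1)}$ times a polynomial in the input length.
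\end{theorem}

Two-valued rules, weighted veto rules, and $F(k,t)$ with $k>t$ have width $0$. A $k$-truncated rule has width at most $k$. Theorem~\ref{thm:alg} therefore contains all four known families. It also covers $F(k,t)$ for \emph{all} fixed $k$ and $t$, and every rule that is constant outside a fixed number of first and last positions.

\begin{theorem}\label{thm:hard}
There is a constant $c$ with the following property. Given a 3-CNF formula of size $N\ge2$ and a score vector with $\omega\ge\tau(N+\log_2\Delta)^c$, one can construct an instance of $\PW$ for this vector that is positive exactly if the formula is satisfiable. The time needed is polynomial in $N$, $\Delta$ and the length of the vector.

In particular, $\PW$ is NP-complete for every rule with $\Delta=m^{O(1)}$ and $\omega\ge\tau m^\varepsilon$ for some $\varepsilon>0$ and all large $m$.
\end{theorem}

The second part follows from the first by taking $m$ to be a large fixed power of $N$. The two theorems meet when the plateau is short, for instance when $s(1)>s(2)$.

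\begin{corollary}\label{cor:class}
Consider a rule with $\Delta=m^{O(1)}$ and $\tau=m^{o(1)}$.
\begin{enumerate}
\item If $\omega=O(1)$, then $\PW$ is in P.
\item If $\omega=m^{o(1)}$, then $\PW$ is not NP-hard unless ETH fails.
\item If $\omega\ge m^\varepsilon$ for some $\varepsilon>0$ and all large $m$, then $\PW$ is NP-complete.
\end{enumerate}
The first two statements hold without the assumptions on $\Delta$ and $\tau$.
\end{corollary}
\begin{proof}
In the second case, Theorem~\ref{thm:alg} solves inputs of length $L$ in time $2^{L^{o(1)}}$, so NP-hardness would contradict ETH. The other two cases are immediate.
\end{proof}

Strictly decreasing vectors have $\tau=1$ and $\omega=\floor{m/2}$ for $m\ge4$. Hence the third case includes Borda ($\Delta=m-1$) and the Dowdall rule, with $s(j)$ proportional to $1/j$ ($\Delta=(m-1)^2$). For fixed $k$, the rule $F(k,t(m))$ is tractable if $\min(t,m-t)$ is bounded, and NP-complete if this minimum is at least $m^\varepsilon$.

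\begin{corollary}\label{cor:inter}
Under ETH, there is a pure scoring rule for which $\PW$ is neither in P nor NP-hard.
\end{corollary}
\begin{proof}
Take $(k,k-1,\dots,1,0,\dots,0)$ with $k=\min\{m-1,\floor{2^{\sqrt{\log_2m}}}\}$. The rule is pure, and $\tau=1$ and $\omega=\Delta=k$ for large $m$. It is not NP-hard by Corollary~\ref{cor:class}. Theorem~\ref{thm:hard} applies with $m=2^{O(\log^2N)}$, so a polynomial algorithm would decide 3-SAT in time $2^{O(\log^2N)}$.
\end{proof}

\section{Computing Possible Winners}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. We first write the problem as a system of inequalities, and then show that most of them are local.

\subsection{Regions and Central Candidates}\label{sec:regions}

The midpoints of pairs of candidates, and the open intervals into which they cut the line, are called \emph{regions}. All points of a region have the same ranking.

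Call $c_i$ \emph{central} if $\tau\le i\le m+1-\tau$. If no candidate is central, then $c_\tau$ always receives $s(1)$ by~\eqref{eq:top}. In that case $p$ is a possible winner exactly if every voter can give it $s(1)$. So assume that central candidates exist.

For $i<\tau\le k$, any $k$ consecutive candidates that include $c_i$ also include $c_\tau$. Hence no voter gives $c_i$ more than $c_\tau$. If $p$ is such a candidate $c_i$, then it wins exactly if $c_\tau$ wins and every voter gives the two the same score. We then delete the regions in which their scores differ, and replace $p$ by $c_\tau$. The right end is symmetric. From now on $p$ is central, and it suffices to compare it with central candidates.

Number the remaining regions $1,\dots,M$ from left to right. Voter $v_j$ can occupy a range $[\ell_j,u_j]$ of them, and we reject if some range is empty. For $i<j$, the regions in which $c_i$ is preferred to $c_j$ form a prefix. We call its length $\gamma(i,j)$ a \emph{cut}. Cuts are nondecreasing in both arguments. Put $\gamma(i,j)=0$ if $i<1$, and $\gamma(i,j)=M$ if $j>m$.

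Let $\Phi(x)$ be the number of voters placed in regions $1,\dots,x$. By~\eqref{eq:top},
\begin{equation}\label{eq:score}
\score(c_i)=n\,s(m)+\sum_k w_k\bigl(\Phi(\gamma(i,i+k))-\Phi(\gamma(i-k,i))\bigr).
\end{equation}
By Hall's theorem, an integer function $\Phi$ comes from a completion exactly if $\Phi(0)=0$, $\Phi(M)=n$, and
\begin{equation}\label{eq:hall}
\Phi(y)-\Phi(x)\ge|\{j: x<\ell_j\le u_j\le y\}|\qquad\text{for all }x<y.
\end{equation}

\subsection{Local Constraints}

Extend $\Phi$ by $\Phi(z)=n$ for $z>M$. A \emph{$B$-local constraint starting at $t\in\{1,\dots,M\}$} is a polynomial-time condition on $\Phi(t),\dots,\Phi(t+B)$.

\begin{lemma}\label{lem:dp}
Let $B\ge1$. Whether some completion satisfies a given list of $B$-local constraints can be decided in time $(n+1)^{O(B)}$ times a polynomial.
\end{lemma}
\begin{proof}
Order the voters so that $u_1\le\dots\le u_n$, and let $V(j,x,y)=\{v_i:i\le j,\ x<\ell_i\le y\}$. A \emph{state} $(j,x,y,\varphi)$ consists of integers $0\le j\le n$ and $0\le x<y\le M+1$, and a function $\varphi$ from $[x,x+B]\cup[y,y+B]$ to $\{0,\dots,n\}$.

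The state is \emph{feasible} if the voters of $V(j,x,y)$ can be placed in their ranges, at positions at most $y$, and $\varphi$ can be extended to a function $G\colon[x,y+B]\to\{0,\dots,n\}$, such that:
\begin{itemize}
\item for $x\le z<y$, the difference $G(z)-G(x)$ is the number of these voters placed at positions at most $z$;
\item $G$ satisfies all constraints that start strictly between $x$ and $y$.
\end{itemize}
The answer is yes exactly if $(n,0,M+1,\varphi)$ is feasible for some $\varphi$ that is $0$ at $0$ and $n$ beyond $M$.

If $j=0$, then $G$ must be constant on $[x,y)$, and we test feasibility directly. If $v_j\notin V(j,x,y)$, we decrease $j$. Otherwise, we claim that the state is feasible exactly if one of the following holds.
\begin{enumerate}
\item[(a)] We have $y\le u_j$, and $(j-1,x,y,\varphi)$ is feasible.
\item[(b)] There are $t\in[\ell_j,u_j]$ with $t<y$ and values $\psi$ on $[t,t+B]$, consistent with $\varphi$, with three properties. First, $\psi(t)=\varphi(x)+|V(j,x,t)|$. Second, $\psi$ satisfies the constraints starting at $t$. Third, the states $(j-1,x,t,\cdot)$ and $(j-1,t,y,\cdot)$ given by $\varphi$ and $\psi$ are feasible.
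\end{enumerate}
In case (a), place $v_j$ at $y$. In case (b), place $v_j$ at $t$ and combine the two solutions. Their functions overlap exactly on $[t,t+B]$, where both equal $\psi$.

Conversely, take a solution. Among the placements with the same number of voters in each region, choose one in which the position $t$ of $v_j$ is largest. If $t=y$, then (a) holds. Otherwise, no voter $v_i$ with $\ell_i\le t$ is placed to the right of $t$, since $u_i\le u_j$ would let us exchange it with $v_j$. Thus the voters at positions at most $t$ are exactly $V(j,x,t)$, and (b) holds.

The numbers of states and of transitions are within the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Call a breakpoint \emph{near} if it equals $\tau$ or is at most $\omega$, and \emph{far} otherwise. A far breakpoint $h$ satisfies $h\ge m+1-\tau-\omega$. So if $c_i$ is central and $i+h\le m$, then
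\[
\tau\le i<\tau+\omega\qquad\text{and}\qquad m-\omega<i+h\le m.
\]
The case $i-h\ge1$ is symmetric. Hence, over all central candidates, the far terms of~\eqref{eq:score} involve at most $2\omega^2$ cuts other than $0$ and $M$.

We try all values of $\Phi$ at these cuts and at the at most $2\omega+2$ cuts in the near terms of $p$. This determines $\score(p)$ and all far terms. For each central candidate, what remains is an upper bound on the sum of its near terms.

Suppose that $\tau$ is the only near breakpoint. After division by $w_\tau$ and rounding, each bound has the form $\Phi(y)-\Phi(x)\le a$ with an integer $a$. The guessed values and~\eqref{eq:hall} can be written in the same form. Such a system of difference constraints is solved in integers by a shortest-path computation.

Otherwise, all near breakpoints are at most $\omega$. Keep only the guessed cuts and the cuts $\gamma(j,j')$ with $j'-j\le\omega$, and merge the regions between consecutive kept cuts. The bound for $c_i$ uses only cuts between $\gamma(i-\omega,i)$ and $\gamma(i,i+\omega)$. By monotonicity, a cut $\gamma(j,j')$ with $j'-j\le\omega$ that lies strictly between these two has $i-2\omega<j<i+\omega$. There are $O(\omega^2)$ such cuts, and $O(\omega^2)$ guessed ones. So every constraint is $O(\omega^2)$-local, and Lemma~\ref{lem:dp} applies.
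\end{proof}

\section{Hardness for Rules of Large Width}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. We use two reductions. One applies when breakpoints occur at all scales, and the other when the vector has a long constant run. They start from the NP-complete problems of Lemmas~\ref{lem:hyper} and~\ref{lem:shift}, respectively.

From the formula, compute an equivalent instance of each problem. Let $N_0=N^{O(1)}$ bound their sizes, with numbers written in unary, and put
\[
P=1000N_0^2+\ceil{\log_2\Delta}.
\]
For a suitable constant $c$, the hypothesis gives $\omega\ge\tau P^{90}$. Scale the scores so that the smallest weight of a breakpoint is $1$. Any two scores then differ by at most $\Delta$.

We may use fewer than $m$ candidates. The missing ones are added so far away that every voter ranks them last, so they never beat $p$. Whenever we choose points that are sufficiently close to each other, or that avoid given points, rationals of polynomial length suffice.

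Both reductions need stretches on which the scores are almost constant.

\begin{lemma}\label{lem:flat}
Let $g$ be nondecreasing on $\{a,\dots,a+\ell(P^4+1)\}$, with values in $[1,\Delta]$. Then $g(q+\ell)\le(1+P^{-3})g(q)$ for some $q\in[a,a+\ell P^4]$.
\end{lemma}
\begin{proof}
Otherwise $g(a+\ell P^4)>(1+P^{-3})^{P^4}\ge2^P\ge\Delta$.
\end{proof}

\subsection{The Case of Frequent Breakpoints}

In this subsection we assume:
\begin{equation}\label{eq:freq}
\text{for every integer }b\in[\tau,\tau P^{80}],\text{ there is a breakpoint strictly between }b\text{ and }Pb.
\end{equation}
Put $Q=P^{22}$ and $f(j)=s(1)-s(j)$. Then $1\le f(j)\le\Delta$ for $j>\tau$.

\subsubsection{Encoding a Coloring Problem}

A coloring of a hypergraph is \emph{proper} if no edge is monochromatic. An \emph{incidence} is a pair $(e,v)$ of an edge and one of its vertices.

\begin{lemma}\label{lem:hyper}
Proper 2-colorability is NP-complete for hypergraphs given with the following data. Vertices have distinct labels $\lambda(v)$, and edges have distinct labels $\alpha(e)$, all polynomially bounded nonnegative integers. Each incidence has a type in $\{1,\dots,5\}$, and the incidences of an edge have distinct types. The number $\lambda(v)-\alpha(e)$ is nonnegative, and it increases strictly when the incidences are sorted by type and then by $\alpha(e)$.
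\end{lemma}
\begin{proof}
We reduce from Set Splitting with sets of size at most three~\cite{GJ}. Let the elements be $1,\dots,\nu$, and write the $T$ sets as triples, repeating elements if necessary.

The vertices are the pairs $(\rho,j)$ with $0\le\rho\le2T+6$ and $1\le j\le\nu$. Each set $\{(\rho,j),(\rho+1,j)\}$ is an edge, called a link. The $i$th triple $(j_1,j_2,j_3)$ gives the edge $\{(2i+2t,j_t):t=1,2,3\}$. The links force all even rows to have the same coloring, so the two instances are equivalent.

Let $\kappa(\rho,j)=(\nu+1)\rho+j$, choose $R>4\kappa(2T+6,\nu)$, and let $R'=R+2(\nu+1)$. Set $\lambda(\rho,j)=R\rho+2\kappa(\rho,j)$.

The link starting at $(\rho,j)$ gets the label $R\rho+\kappa(\rho,j)$. Its incidences, of types $1$ and $2$, have the differences $\kappa(\rho,j)$ and $R'+\kappa(\rho,j)$. The $i$th triple gets the label $2iR+\kappa(2i,0)$. Its $t$th incidence, of type $2+t$, has the difference $2tR'+2i(\nu+1)+2j_t$. These differences are ordered as required.
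\end{proof}

For an integer $b\in[\tau,\tau P^{55}]$, we build a \emph{gadget} with at most $Qb$ candidates.

\paragraph{Candidates.}
The \emph{active} candidates form the set $A$, which consists of $p$ and two candidates $x_e,y_e$ for each edge $e$. Note that $20|A|\le P$. Let $Z$ be an integer that exceeds all labels by more than $2$. Put $p$ at $-4Z$, put $x_e$ at $\alpha(e)-3Z$, and put $y_e$ at $\alpha(e)+Z$. Then move the $i$th active candidate to the right by $i/(10|A|)$.

Each $a\in A$ has $b$ \emph{mates} in $(a-0.11,a-0.1)$ and $b$ mates in $(a+0.1,a+0.11)$. For each incidence $(e,v)$, the candidate $x_e$ has a \emph{partner} at $\lambda(v)-x_e$, and $y_e$ has a partner at $\lambda(v)-y_e$. Ignoring mates, the order on the line is
\[
p,\quad\text{the }x_e,\quad\text{the partners of the }y_e,\quad\text{the }y_e,\quad\text{the partners of the }x_e.
\]
By Lemma~\ref{lem:hyper}, each group of partners is sorted by type and then by $\alpha(e)$.

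We add filler candidates so that the indices of a candidate and its partner differ by a breakpoint. By~\eqref{eq:freq}, there are breakpoints $h_t\in(P^{2t}b,P^{2t+1}b)$ for $t=1,\dots,10$. Let $S=|A|(2b+1)<Pb$, so that $h_1>S$ and $h_{t+1}-h_t>2S$. Assign indices as follows.
\begin{itemize}
\item The candidates $p$ and $x_e$, with their mates, get consecutive indices starting at $1$.
\item The candidates $y_e$, with their mates, get consecutive indices starting at $S+h_5+1$.
\item The type-$t$ partner of $y_e$ gets the index of $y_e$ minus $h_{6-t}$.
\item The type-$t$ partner of $x_e$ gets the index of $x_e$ plus $h_{5+t}$.
\end{itemize}
These indices increase along the line, so the unused ones can be given to fillers at intermediate points. The number of candidates is at most $S+h_{10}\le Qb$.

\paragraph{Vertex voters.}
Because of the shifts $i/(10|A|)$, the sum of an active candidate and another active candidate, or a partner of another active candidate, is never an integer. Choose mates and fillers different from all points $\lambda(v)-a$ with $a\in A$. The only midpoints at $\lambda(v)/2$ that involve an active candidate are then those of $x_e$ and $y_e$ with their partners for $(e,v)$.

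Give each vertex $v$ a voter with a sufficiently short interval centered at $\lambda(v)/2$. Move the partners by distinct, still smaller amounts: those of the $y_e$ to the left, and those of the $x_e$ to the right. Now the interval of $v$ contains, for each edge $e\ni v$, one \emph{threshold} of $y_e$ in its left half and one threshold of $x_e$ in its right half. It contains no other midpoint involving an active candidate.

Crossing a threshold of $a$ changes the score of $a$ by the weight of a breakpoint, and changes no other active score. The left side is favorable to $x_e$, and the right side is favorable to $y_e$.

\subsubsection{Setting the Scores}

An \emph{extension} of the gadget is obtained by rescaling it and possibly adding candidates. Throughout the intervals of the vertex voters, the added candidates must be ranked below those of the gadget.

\begin{definition}
\emph{Boosters} for an extension consist of a number $H\ge1$ and, for each $a\in A$, a collection $B_a$ of fixed voters and a number $\beta_a$. In $B_a$:
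\begin{enumerate}
\item the score of $a$ is within $H/P$ of $\beta_a+H$;
\item the score of every other active candidate is within $H/P$ of $\beta_a$;
\item the mates of $a$ score at most $\beta_a+H/2$, and the remaining inactive candidates score at most $\beta_a$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:boost}
Given boosters, we can add fixed voters so that $p$ is a possible winner exactly if the hypergraph is properly 2-colorable. Their number is polynomial in $P$, $\Delta$, $H$ and the sizes of the boosters.
\end{lemma}
\begin{proof}
Shift the scores so that they lie in $[0,\Delta]$. For each $a\in A\setminus\{p\}$, choose a threshold of $a$ whose weight $u_a$ is smallest. Put $\ceil{3H}+1$ \emph{tuning voters} just to its left and equally many just to its right.

Let $n_0$ be the number of vertex and tuning voters. For $a\in A$, let $\sigma(a)\in[0,n_0\Delta]$ be the largest score that $a$ can receive from them. The candidate $p$ receives $\sigma(p)$ in every completion.

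Let $L=\ceil{100n_0\Delta}$ and consider the linear system
\[
\sigma(a')+\sum_{a\in A}\xi_a\bigl(\score_{B_a}(a')-\beta_a\bigr)=LH\qquad(a'\in A).
\]
After division by $H$, it reads $(I+E)\xi=y$. The absolute row sums of $E$ are at most $|A|/P\le1/20$, and the entries of $y$ lie in $[0.99L,L]$. Hence there is a unique solution, and its entries lie in $[0.9L,1.06L]$. Add $\floor{\xi_a}$ copies of $B_a$ for every $a$.

Measure scores from the common baseline $\sum_a\floor{\xi_a}\beta_a$. The largest possible score of each active candidate is within $1.05H$ of $LH$. Wherever the $n_0$ voters are placed, an inactive candidate has at most $0.01LH+0.53LH$. So it never beats $p$.

Moving a tuning voter of $a$ across its threshold changes the score of $a$ by $\pm u_a$, where $u_a\ge1$, and changes no other active score. We move tuning voters until the largest possible value of $\score(a)-\score(p)$ lies in $(0,u_a]$. Since $u_a$ is the smallest weight of a threshold of $a$, the candidate $a$ now beats $p$ exactly if every vertex voter of its edge is on the side favorable to $a$.

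Given a proper coloring, put red voters at their left endpoints and blue voters at their right endpoints. Each edge has both colors, so neither $x_e$ nor $y_e$ beats $p$. Conversely, given a completion, color a vertex red if its voter is at or to the left of the center of its interval, and blue otherwise. A red edge $e$ makes $x_e$ beat $p$, and a blue edge $e$ makes $y_e$ beat $p$.
\end{proof}

It remains to find boosters. Call a scale $b>\tau$ \emph{flat} if $f(Qb)\le(1+1/P)f(b)$. At a flat scale, two voters next to $a$ suffice. If the scales that we need are not flat, then the scores drop enough for distant voters to single out $a$.

\begin{lemma}\label{lem:exist}
For some $b\in[\tau,\tau P^{55}]$, the gadget has an extension with at most $m$ candidates that has boosters. These can be constructed in polynomial time, and $H$ is polynomial in $m$ and $\Delta$.
\end{lemma}
\begin{proof}
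Let $r$ be the number of candidates in the gadget for $b=\tau$, so that $\tau<r\le Q\tau$. Put
\[
b_1=P^5r,\qquad g=Qb_1,\qquad \ell=4g+r,\qquad b_2=P^5\ell\le\tau P^{55}.
\]

\emph{Case 1: some $b\in\{b_1,b_2\}$ is flat.} Use the gadget for $b$, without additions. Let $B_a$ consist of two voters, at $a-1/40$ and $a+1/40$. Both rank $a$ first. One continues with the left mates of $a$, and the other with its right mates. So $a$ receives $2s(1)$, and each of its mates receives at most $s(1)+s(b)$. Every other candidate receives between $2s(Qb)$ and $2s(b)$. By flatness, these are boosters with $H=2f(b)$ and $\beta_a=2s(b)$.

\emph{Case 2: neither scale is flat.} Apply Lemma~\ref{lem:flat} to $f$ twice. It gives $q_1\in[\ell,b_2]$ and $q_2\in[Qb_2,2Qb_2]$ with $f(q_i+\ell)\le(1+P^{-3})f(q_i)$. Let $D=s(q_1)-s(q_2)$. Since $b_2$ is not flat, $D$ is positive, hence $D\ge1$, and
\begin{equation}\label{eq:D}
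f(q_2)\le2PD,\qquad s(q_i)-s(q_i+\ell)\le2D/P^2\quad(i=1,2).
\end{equation}
Since $b_1$ is not flat and $\ell\ge Qb_1$, we also have
\begin{equation}\label{eq:b1}
s(b_1)-s(\ell)\ge f(\ell)/(2P).
\end{equation}

Shrink the gadget for $b=\tau$ into $[-0.01,0.01]$, and add candidates at $\pm1,\dots,\pm2g$. These $\ell$ candidates form the \emph{core}. Add $q_1$ \emph{outer} candidates near each of $\pm10g$, and $q_2-q_1$ outer candidates near each of $\pm20g$. The diameter of each of these four groups is much smaller than every gap in the core. The total is $\ell+2q_2\le m$. We combine two collections of voters.

\emph{A pair that favors $a$.} Put a voter just to the right of all midpoints between $a$ and the group near $-20g$. Its ranking begins with the group near $-10g$, then the core up to and including $a$, then the group near $-20g$, and then the rest of the core. Put a second voter symmetrically on the right.

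By~\eqref{eq:D}, this pair gives $2s(q_1)$ to $a$ and $s(q_1)+s(q_2)$ to each other core candidate, up to a deficit between $0$ and $4D/P^2$. It gives an outer candidate at most $2s(1)\le s(q_1)+s(q_2)+4PD$.

\emph{A collection that favors the core.} Let $U$ consist of the $2g$ voters at $t+1/4$ for integers $-g\le t<g$. Let $\Lambda=s(1)+\dots+s(2g)$. Suppose first that the gadget is replaced by one candidate at $0$. The ranking at $t+1/4$ begins with $t,t+1,t-1,t+2,\dots,t+g$. So each candidate takes each of the first $2g$ positions at most once, and the candidate at $0$ takes each exactly once.

Restoring the gadget moves candidates down by at most $r$ positions, and moves none up. Thus $U$ gives every core candidate at most $\Lambda$. It gives every gadget candidate at least
\[
\sum_{j=1}^{2g}s(j+r)\ge\Lambda-rf(\ell).
\]
The voters of $U$ rank the whole core first. By~\eqref{eq:b1}, they give an outer candidate at most
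\[
2g\,s(\ell)\le\Lambda-b_1\bigl(s(b_1)-s(\ell)\bigr)\le\Lambda-P^4rf(\ell)/2.
\]

Let $B_a$ consist of $\mu_1=P^2r\ceil{f(\ell)}$ copies of the pair and $\mu_2=\ceil D$ copies of $U$. Put
\[
H=\mu_1D,\qquad \beta_a=\mu_1\bigl(s(q_1)+s(q_2)\bigr)+\mu_2\Lambda.
\]
The deficit of an active candidate is at most $4\mu_1D/P^2+\mu_2rf(\ell)\le6H/P^2\le H/P$. Inactive core candidates receive at most $\beta_a$. So do outer candidates, because
\[
4PD\mu_1\le8P^3rf(\ell)D\le\mu_2P^4rf(\ell)/2.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:boost} and~\ref{lem:exist} prove Theorem~\ref{thm:hard} under assumption~\eqref{eq:freq}.

\subsection{The Case of a Long Constant Run}

Now suppose that~\eqref{eq:freq} fails for some $b$. Let $k$ be the largest breakpoint that is at most $b$. By the definition of the width, some breakpoint lies in $[\omega,m-\omega]$. Hence $k$ has a next breakpoint $h$, and
\[
h\ge Pk,\qquad m-h\ge\omega\ge P^{10}k.
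\]
These two may be the only breakpoints, so the previous gadget is not available. We reduce from a scheduling problem instead.

\subsubsection{Scheduling in Shifts}

\begin{definition}[Shift scheduling]
There are two machines, $0$ and $1$, and days $1,\dots,\nu$. Each machine has a positive integer capacity for each day, given in unary. Each job belongs to one machine and has a \emph{window} of consecutive days. A schedule chooses one machine to operate on each day. It assigns each job to a day in its window on which its machine operates, without exceeding any capacity.
\end{definition}

By Hall's theorem, a choice of machines extends to a schedule exactly if the following holds for each machine and each interval of days: the operating capacity in the interval is at least the number of jobs whose windows it contains. If any two windows of a machine are nested or disjoint, it suffices to check the windows themselves.

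\begin{lemma}\label{lem:shift}
Deciding whether a shift schedule exists is NP-complete.
\end{lemma}
\begin{proof}
Membership in NP is clear. By the strong NP-completeness of 3-Partition~\cite{GJ}, it is NP-hard to decide whether items with positive unary sizes $a_i$ and total size $qB$ can be divided among $q\ge2$ bins of size $B$.

Create a \emph{token} of size $a_i$ for each pair of an item $i$ and a bin. Take lists $L_0,\dots,L_T$ of all tokens, where $L_0$ is sorted by item, $L_T$ is sorted by bin, and consecutive lists differ by one adjacent transposition. Polynomially many lists suffice.

The days form consecutive \emph{layers} $0,\dots,T$. Layer $t$ has one day for each token, in the order $L_t$ for even $t$ and in the reverse order for odd $t$. A token is \emph{selected} in layer $t$ if machine $t\bmod2$ operates on its day. There are three kinds of jobs.

\emph{Items.} In layer $0$, the capacity of machine $1$ is the size of the token. For item $i$, this machine has $(q-1)a_i$ jobs whose window is the $q$ days of that item. They can be scheduled exactly if at most one token of the item is selected.

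\emph{Bins.} In layer $T$, the capacity of machine $T\bmod2$ is the size of the token. For each bin, this machine has $B$ jobs whose window is the days of that bin. They can be scheduled exactly if the selected tokens of the bin have total size at least $B$.

\emph{Consecutive layers.} Apart from the transposition, layers $t$ and $t+1$ are mirror images about their common border. Divide the tokens into \emph{parts}: the transposed pair forms one part, and all other parts are singletons. Number the parts $1,\dots,G$ outward from the border.

In both layers, the capacity of machine $t\bmod2$ on a day of part $j$ is $j$ times the size of the token. For part $j$, the number of jobs of this machine is $j$ times the total size of the part. Their window consists of the days of parts $1,\dots,j$ in both layers.

Let $y_j$ be the selected size of part $j$ in layer $t$ minus its selected size in layer $t+1$. Machine $t\bmod2$ operates on the selected days of layer $t$ and on the unselected days of layer $t+1$. So these jobs can be scheduled exactly if $Y_j:=\sum_{i\le j}iy_i\ge0$ for all $j$. Moreover,
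\[
\sum_jy_j=\frac{Y_G}{G}+\sum_{j<G}\frac{Y_j}{j(j+1)}.
\]

A division into bins gives a schedule: select the corresponding tokens in every layer. Conversely, consider a schedule. By the last identity, the total selected size never increases from one layer to the next. It is at most $qB$ in the first layer and at least $qB$ in the last. So it always equals $qB$, each item has exactly one selected token in the first layer, and all $y_j$ vanish. A part has at most two tokens, so its selected size determines the multiset of its selected sizes. The last layer therefore selects exactly the multiset of item sizes, with total $B$ in each bin.
\end{proof}

\subsubsection{The Reduction}

The breakpoint $k$ will assign jobs to days, and the breakpoint $h$ will decide which machine operates. Shift the scores so that
\[
s(k+1)=\dots=s(h)=0,\qquad\text{and put }W=s(k)\ge1.
\]
Apply Lemma~\ref{lem:flat} to $-s$, with $a=h+1$ and $\ell=Pk$. It gives an integer $q$ with $Pk<q\le P^6k$ and a number $u\ge1$ such that
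\begin{equation}\label{eq:u}
u\le-s(j)\le(1+1/P)u\qquad\text{for }h+q-Pk\le j\le h+q.
\end{equation}

\paragraph{Candidates.}
A \emph{cell} is a group of $k$ consecutive candidates. Let $M=6\nu$. For each machine and day, create $M$ cells per unit of capacity, called \emph{slots}, and one more cell, called the \emph{sentinel}. There are at most $P/100$ cells. From left to right, the candidates are as follows, where ``near'' means within $0.01$.
\begin{center}
\begin{tabular}{ll}
\toprule
Location & Candidates\\
\midrule
near $-20$ & $q$ dummies\\
near $-4$ & $k$ fillers\\
in $[0,1]$ & the cells of machine $0$, in increasing order of days\\
near $8$ & at least $k$ fillers\\
near $10$ & $p$ and $k-1$ companions\\
in $[11,12]$ & the cells of machine $1$, in decreasing order of days\\
near $16$ & $q$ dummies\\
\bottomrule
\end{tabular}
\end{center}
The number of fillers near $8$ is chosen so that exactly $h$ candidates are not dummies. This is possible since $h\ge Pk$, and the total is $h+2q\le m$. The diameter of a cell is much smaller than the gaps between cells. The diameter of a group of dummies is much smaller than all gaps between non-dummies.

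The \emph{guard} of a cell is its rightmost member for machine $0$, and its leftmost member for machine $1$. The other extreme member is its \emph{entrance}. (They coincide if $k=1$.) A voter within a cell ranks the members of that cell first. At the guard it gives the guard $s(1)$, and at the entrance it gives the guard $W$.

For a member $c$ of a cell of machine $0$, the \emph{switch} of $c$ is the shortest interval that contains the midpoints between $c$ and the right dummies. For machine $1$, use the left dummies. The switches are disjoint. They lie in the \emph{zone} $(7.9,8.6)$ for machine $0$, and in the zone $(-4.6,-3.9)$ for machine $1$. A voter is \emph{beyond} a switch if it is on the same side of it as these dummies, and \emph{before} the switch if it is on the other side.

All voters will lie in $[-4.6,12]$. We record three facts.
\begin{enumerate}
\item[(F1)] A voter before the switch of $c$ prefers $c$ to all dummies. So it gives $c$ at least $W$ if $c$ is among its first $k$ candidates, and $0$ otherwise.
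\item[(F2)] A voter beyond the switch of $c$ gives $c$ a fixed score $-u_c$ with $u\le u_c\le(1+1/P)u$. No voter gives $c$ less.
\item[(F3)] A voter in a zone has only fillers in its first $k$ positions. Every voter prefers $p$ to all dummies, and a voter in $[-4.6,8.6]$ gives $p$ the score $0$.
\end{enumerate}
For (F2), let $c$ belong to machine $0$ and be the $j$th non-dummy from the left, so that $j\le Pk$. A voter beyond its switch prefers to $c$ exactly the candidates on its right. Hence $c$ has position $h+q+1-j$, and~\eqref{eq:u} applies. A voter within the switch prefers to $c$ only some of those candidates. Machine $1$ is symmetric. Facts (F1) and (F3) follow from the coordinates.

\paragraph{Day voters.}
Choose points $\lambda_\nu<\dots<\lambda_0$ in the left zone and $\rho_0<\dots<\rho_\nu$ in the right zone, such that the switches of day $j$ lie in $(\lambda_j,\lambda_{j-1})$ and $(\rho_{j-1},\rho_j)$. Create two voters with interval $[\lambda_j,\rho_j]$ for each $1\le j<\nu$, and one for $j=\nu$.

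In a completion, let $\nu-j+z_{0,j}$ be the number of day voters strictly to the right of $\rho_{j-1}$. Let $\nu-j+z_{1,j}$ be the number strictly to the left of $\lambda_{j-1}$. Only $2(\nu-j)+1$ day voters can leave $[\lambda_{j-1},\rho_{j-1}]$, so
\begin{equation}\label{eq:z}
z_{0,j}+z_{1,j}\le1.
\end{equation}
Every choice of values in $\{0,1\}$ with equality in~\eqref{eq:z} is attained with all day voters at endpoints. For $j<\nu$, send $1+z_{0,j}-z_{0,j+1}$ of the two voters to $\rho_j$. Send the last voter to $\rho_\nu$ if $z_{0,\nu}=1$. All others go to their left endpoints.

\paragraph{Job voters.}
Let $\theta=u/W$. If $\theta\ge P/6$, put $d=\floor\theta$. Otherwise, let $d$ be a positive integer nearest to $\theta$. For each job, create $Md$ voters whose interval is the convex hull of the cells of its machine for the days of its window. Let $J$ be the total number of job voters.

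Wherever such a voter is placed, its first $k$ candidates are consecutive and lie in those cells. They therefore include exactly one guard, and we say that the voter \emph{uses} the cell of that guard. A job voter gives $p$ the score $0$, and gives each guard of the other machine a score that does not depend on its position.

Thus the score of $p$ will be the same in all completions. For a guard $g$ of machine $\mu$ and day $j$, define the \emph{slack}
\[
\sigma_g=\score(p)+u_g(\nu-j)-(\text{score of $g$ from fixed voters and job voters of the other machine}).
\]
Let $n_g$ be the number of job voters that use the cell of $g$. By (F1) and (F2),
\begin{equation}\label{eq:load}
\score(p)-\score(g)\le\sigma_g+u_gz_{\mu,j}-Wn_g.
\end{equation}
Equality holds if all day voters are at endpoints and all job voters are at entrances.

\paragraph{Fixed voters.}
We add fixed voters so that every guard $g$ satisfies the applicable condition:
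\begin{align}
\text{sentinel:}\quad&0\le\sigma_g<u_g;\label{eq:sent}\\
\text{slot:}\quad&0\le\sigma_g<W\quad\text{and}\quad d\le\floor{(\sigma_g+u_g)/W}\le(1+22/P)d.\label{eq:slot}
\end{align}
Let $T=\ceil{3\Delta}$. For each guard $g$, put $T+\ceil{\Delta(J+5\Delta^2)}$ \emph{tuning voters} just before its switch. They are beyond the switches of the other members of its cell. Then put as many voters at $p$ as there are day and tuning voters in total. At this point all slacks are nonnegative.

We process the guards of machine $1$ first, and then those of machine $0$. Three operations are available for a guard $g$:
\begin{itemize}
\item adding a voter at $g$, which lowers $\sigma_g$ by $s(1)$;
\item adding a voter at the entrance of its cell, which lowers $\sigma_g$ by $W$;
\item moving one of its tuning voters just beyond its switch, which raises $\sigma_g$ by $u_g$.
\end{itemize}
These operations do not change the score of $p$. They change no other slack, except that adding voters for machine $1$ raises the slacks of machine $0$, which have not yet been processed.

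For a sentinel, add voters at $g$ until $-\Delta<\sigma_g\le0$. Then move at most $T$ tuning voters to obtain~\eqref{eq:sent}.

For a slot, add voters at $g$ until $0\le\sigma_g<\Delta$. Let $\theta_g=u_g/W$, and consider the $T$ integers
\[
\delta_i=\floor{\sigma_g/W+(i+1)\theta_g}-\floor{\sigma_g/W+i\theta_g}\qquad(0\le i<T).
\]
Each is $\floor{\theta_g}$ or $\ceil{\theta_g}$, and their sum differs from $T\theta_g$ by less than $1$. We claim that some $\delta_i$ lies in $[d,(1+22/P)d]$.

If $\theta\ge P/6$, then $d\ge P/7$, and every $\delta_i$ satisfies
\[
d\le\delta_i\le(1+1/P)(d+1)+1\le(1+22/P)d.
\]
Otherwise $1/\Delta\le\theta\le\theta_g\le\theta+1/6$, which gives
\[
d-1+\frac1{2\Delta}\le\theta_g\le d+\frac23.
\]
Since $T\ge3\Delta$, the $\delta_i$ cannot all equal $d-1$, and they cannot all equal $d+1$. So one of them equals $d$, and the claim holds. In both cases $\theta_g\le2d$.

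Move $i$ tuning voters, for an index $i$ given by the claim. Then add voters at the entrance until $0\le\sigma_g<W$. This takes at most $5\Delta^2$ voters and gives~\eqref{eq:slot}. The whole construction has size polynomial in $N$, $m$ and $\Delta$.

\begin{lemma}\label{lem:run}
The candidate $p$ is a possible winner exactly if a shift schedule exists.
\end{lemma}
\begin{proof}
Suppose that $p$ wins in some completion. By~\eqref{eq:load} and~\eqref{eq:sent}, the sentinels force $z_{\mu,j}\ge0$. By~\eqref{eq:z}, every $z_{\mu,j}$ is then $0$ or $1$. Operate machine $0$ on day $j$ if $z_{0,j}=1$, and machine $1$ otherwise.

By~\eqref{eq:load} and~\eqref{eq:slot}, no voter uses a slot of a machine that is not operating. Any other slot is used by at most $(1+22/P)d$ voters. A sentinel is used by at most $2\theta_g\le4d$ voters.

Fix a machine and an interval of days. Let $x$ be the number of its jobs whose windows lie in the interval, and let $y$ be its operating capacity there. Since there are at most $P/100$ slots,
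\[
Mdx\le Mdy+d+4\nu d<Md(y+1).
\]
Hence $x\le y$, and Hall's theorem gives a schedule.

Conversely, suppose that a schedule exists. Put the day voters at endpoints so that $z_{\mu,j}=1$ if machine $\mu$ operates on day $j$, and $z_{\mu,j}=0$ otherwise. Give each job $M$ slots of its own on its assigned day, and put $d$ of its voters at the entrance of each. Equality holds in~\eqref{eq:load}, so no guard beats $p$.

Every voter is now in a zone, within a cell, or at $p$. Dummies therefore receive no positive score. Companions receive positive scores only from the voters at $p$. Fillers receive them only from day and tuning voters, whose number equals that of the voters at $p$. So none of these candidates beats $p$.

Finally, let $c$ be a member of a cell other than its guard $g$. At most $J+5\Delta^2$ voters are at the entrance, and each gives $c$ at most $\Delta$ more than $g$. At least $\Delta(J+5\Delta^2)$ tuning voters of $g$ were not moved, and each gives $0$ to $g$ and at most $-1$ to $c$. Every other voter gives $g$ at least as much as $c$. Indeed, such a voter either prefers $g$ to $c$, or is before the switch of $g$ and does not have $c$ in its first $k$ positions. Therefore $\score(c)\le\score(g)\le\score(p)$.
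\end{proof}

This completes the proof of Theorem~\ref{thm:hard}.

\section{Tractable Rules of Large Width}\label{sec:limits}

One might hope that polynomial width alone implies hardness. We show that, unless $\mathrm P=\mathrm{NP}$, neither the restriction on the plateau nor the one on the spread can be removed from Corollary~\ref{cor:class}. We use the notation of Section~\ref{sec:regions}.

\begin{theorem}\label{thm:third}
$\PW$ is solvable in polynomial time under $F(k,t)$ whenever $k>m/3$.
\end{theorem}

For example, $F(\ceil{2m/5},\floor{m/2})$ has spread $2$ and linear width.

\begin{proof}
The breakpoints are $k$ and $m-t$. For a central $c_i$ and a breakpoint $h$, call $\gamma(i-h,i)$ an \emph{entry} and $\gamma(i,i+h)$ an \emph{exit}. Since $3k\ge m+1$, every entry is at most every exit. Let $(x,y]$ be the range of regions in which $p$ receives $2$.

We may assume that every voter who can be in $(x,y]$ is there. To see this, suppose that such a voter is in a region at most $x$, and move it to $x+1$. The other side is symmetric. Before the move, central candidates to the left of $p$ received at least as much as $p$, so they do not gain on $p$. Those to the right of $p$ trailed it by at most one point before the move, and trail it by at least one afterward. The last claim uses that distinct midpoints give distinct cuts, which holds if no region was deleted. If regions were deleted, then $p$ is an extreme central candidate. In that case either $x=0$ or no central candidate lies to its right, so the claim is not needed.

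The voters thus split into three independent groups, placed to the left of, within, and to the right of $(x,y]$. Guess $\Phi$ at the two cuts of $p$ for the breakpoint $m-t$. This fixes $\score(p)$.

On $[0,x]$, the feasible functions $\Phi$ are the solutions of a system of difference constraints. If there is one, then there is a pointwise largest one, which we can compute. By~\eqref{eq:score}, it minimizes the scores of all central candidates at once. Similarly, take the pointwise smallest solution on $[y,M]$.

Now the entries of the central candidates to the left of $p$, and the exits of those to its right, have known values. So every remaining inequality involves at most two unknowns, each in $\{0,\dots,n\}$. Such a system reduces to 2-SAT on the statements ``$\Phi(z)\ge v$''~\cite{HMNT}.
\end{proof}

\begin{theorem}\label{thm:lex}
$\PW$ is solvable in polynomial time under the strictly decreasing rule $s(j)=B^m-B^j$, where $B=2^{m^3}$.
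\end{theorem}
\begin{proof}
The conditions $\score(c_i)\le\score(p)$, together with~\eqref{eq:score} and~\eqref{eq:hall}, form an integer program with $O(m^2)$ variables. Kannan's algorithm~\cite{Kan} solves it in time $m^{O(m^2)}$ times a polynomial. This is polynomial if $n\ge B$.

Suppose that $n<B$. Then a candidate beats every candidate whose worst position over all votes is lower than its own. Guess a leftmost and a rightmost voter and their regions, and confine the other voters between them. By~\eqref{eq:top}, the regions in which a candidate is among the first $k$ form an interval. So each candidate takes its worst position in one of the two guessed votes.

Consequently, at most two candidates have the best worst position, and only they can win. Reject the guess if $p$ is not among them. Otherwise, place each remaining voter so as to maximize the lead of $p$ over the other such candidate, if there is one.
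\end{proof}

\section{Conclusions}\label{sec:conc}

We gave one algorithm for possible winners on the line under all positional scoring rules. It is polynomial for bounded width, which explains the previously known tractable families. We also proved NP-completeness for all rules of polynomial spread whose width exceeds their plateau by a polynomial factor. For polynomial spread and subpolynomial plateau, and assuming ETH, the width separates the NP-hard rules from the others as stated in Corollary~\ref{cor:class}. Under the same hypothesis, the dichotomy for partial orders has no analogue on the line.

We do not classify every rule. Rules with superpolynomial spread remain open in general, as do rules whose plateau is polynomially long and at least comparable to their width. Section~\ref{sec:limits} shows that the width alone does not decide these cases. A natural next question is whether polynomial width and polynomial spread imply hardness whenever $\tau\le(1/3-\varepsilon)m$. It is also open which rules of slowly growing width are in P, and whether Theorem~\ref{thm:alg} holds when each voter has its own tie-breaking order.

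\begin{thebibliography}{99}

\bibitem{Bap} P.~Baptiste. Scheduling equal-length jobs on identical parallel machines. \emph{Discrete Applied Mathematics}, 103:21--32, 2000.

\bibitem{BR} D.~Baumeister and J.~Rothe. Taking the final step to a full dichotomy of the possible winner problem in pure scoring rules. \emph{Information Processing Letters}, 112(5):186--190, 2012.

\bibitem{BD} N.~Betzler and B.~Dorn. Towards a dichotomy for the Possible Winner problem in elections based on scoring rules. \emph{Journal of Computer and System Sciences}, 76(8):812--836, 2010.

\bibitem{EH} J.~M. Enelow and M.~J. Hinich. \emph{The Spatial Theory of Voting: An Introduction}. Cambridge University Press, 1984.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem{HMNT} D.~S. Hochbaum, N.~Megiddo, J.~Naor, and A.~Tamir. Tight bounds and 2-approximation algorithms for integer programs with two variables per inequality. \emph{Mathematical Programming}, 62:69--83, 1993.

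\bibitem{IIBSK} A.~Imber, J.~Israel, M.~Brill, H.~Shachnai, and B.~Kimelfeld. Spatial voting with incomplete voter information. In \emph{AAAI}, 2024. arXiv:2302.08929.

\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{Journal of Computer and System Sciences}, 62(2):367--375, 2001.

\bibitem{Kan} R.~Kannan. Minkowski's convex body theorem and integer programming. \emph{Mathematics of Operations Research}, 12(3):415--440, 1987.

\bibitem{KL} K.~Konczak and J.~Lang. Voting procedures with incomplete preferences. In \emph{IJCAI Multidisciplinary Workshop on Advances in Preference Handling}, 2005.

\bibitem{SSW} H.~Shachnai, R.~Shavitt, and A.~Wiese. Finding possible winners in spatial voting with incomplete information. In \emph{IJCAI}, pages 4048--4056, 2025. arXiv:2505.12451.

\bibitem{XC} L.~Xia and V.~Conitzer. Determining possible and necessary winners under common voting rules given partial orders. \emph{Journal of Artificial Intelligence Research}, 41:25--67, 2011.

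\end{thebibliography}

\end{document}
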